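\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the Least Fourier Dimension of Furstenberg Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose a compact planar set meets each line of a compact family of Hausdorff
dimension $t>1$ in a set of Fourier dimension at least $s$. We show that the
least possible Fourier dimension of such a set is $\min\{s,2(t-1)\}$, which
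answers a question of Fraser and Yang. We solve the same problem for $k$-planes
in $\RR^d$ for all $k$ and $d$. We also find the least Fourier spectrum of a
union of $k$-dimensional discs whose planes form a family of dimension greater
than $(k+1)(d-k)-k$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

For a compact set $E\subseteq\RR^d$, let $\PP(E)$ be the set of Borel
probability measures on $E$, and write
$\widehat\mu(\xi)=\int e^{-2\pi i\xi\cdot z}\,d\mu(z)$. The number
$$
\dim_F E=\sup\{\beta\in[0,d] : |\widehat\mu(\xi)|\ll|\xi|^{-\beta/2}
\text{ for some }\mu\in\PP(E)\}
$$
is the Fourier dimension of $E$. It never exceeds the Hausdorff dimension
$\dim_H E$, and $E$ is a Salem set when the two agree. Compact Salem sets of
every dimension in $(0,d)$ exist in $\RR^d$ (see Kahane \cite{Kahane}).

The two dimensions are the endpoints of the Fourier spectrum of Fraser
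\cite{Fraser}. One puts $\dim_F^0E=\dim_FE$ and, for $0<\theta\le1$,
$$
\dim_F^\theta E=\sup\Big\{\beta\in[0,d] :
\int_{\RR^d}|\widehat\mu(\xi)|^{2/\theta}|\xi|^{\beta/\theta-d}\,d\xi<\infty
\text{ for some }\mu\in\PP(E)\Big\},
$$
with $\sup\emptyset=0$. Then $\dim_F^1E=\dim_HE$.

The Kakeya and Furstenberg problems ask how small a set can be if it has a large
intersection with each of many lines. In the plane, the answer for Hausdorff
dimension is due to Ren and Wang \cite{RW}. If $0<s\le1$, $0<t\le2$, and
$\dim_H(E\cap V)\ge s$ for all lines $V$ in a family of Hausdorff dimension $t$,
then
$$
\dim_HE\ge\min\Big\{s+t,\frac{3s+t}{2},s+1\Big\},
$$
and this is sharp. For Fourier dimension, Oberlin \cite{Oberlin06} proved that a
compact planar set containing a unit segment in every direction has Fourier
dimension $2$. This paper concerns the Fourier dimension version of the
Furstenberg problem.

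\subsection{Definition of FH-Furstenberg Sets}

Let $1\le k<d$ be integers. Let $G(d,k)$ be the manifold of $k$-dimensional
linear subspaces of $\RR^d$, and let $A(d,k)$ be the manifold of affine
$k$-planes. Throughout,
$$
n=d-k,\qquad D=(k+1)n.
$$
Thus $G(d,k)$ has dimension $kn$ and $A(d,k)$ has dimension $D$. For
$V\in A(d,k)$, the Fourier dimension of a subset of $V$ is always computed after
identifying $V$ affinely with $\RR^k$. The choice of identification does not
matter.

Let $0<s\le k$ and $0<t\le D$. A compact set $E\subseteq\RR^d$ is an
\emph{FH-$(s,t)$-Furstenberg set} if there is a compact
$\Lambda\subseteq A(d,k)$ such that
$$
\dim_H\Lambda\ge t\qquad\text{and}\qquad
\dim_F(E\cap V)\ge s\quad\text{for all }V\in\Lambda.
$$
For $d=2$ this is the definition of Fraser and Yang \cite{FY}. The letters
record that the sections are measured by Fourier dimension and the family by
Hausdorff dimension. Put
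$$
\Delta_{d,k}(s,t)=\inf\{\dim_FE : E\text{ is an FH-$(s,t)$-Furstenberg set}\}.
$$

We use $|\cdot|$ for the maximum norm of a vector or matrix, $\|z\|$ for the
distance from $z\in\RR$ to $\ZZ$, and $z_+$ for $\max\{z,0\}$. The notation
$X\ll Y$ means $X\le CY$, where $C$ does not depend on the frequency or scale
being varied. Points of $\RR^d=\RR^k\times\RR^n$ are written $(x,y)$, and
frequencies are written $\xi=(\zeta,\eta)$. For an $n\times k$ matrix $M$ and
$b\in\RR^n$, let
$$
V_{M,b}=\{(x,Mx+b) : x\in\RR^k\}.
$$
The pairs $(M,b)\in\RR^D$ form a smooth chart on $A(d,k)$, so Hausdorff
dimensions may be computed in these coordinates.

\subsection{Previous Results}

Fraser and Yang \cite{FY} studied four planar problems of this kind. They solved
the two Kakeya problems, where the hypothesis is on the Hausdorff or Fourier
dimension of the set of directions. They also solved the Furstenberg problem in
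which $\Lambda$ is measured by Fourier dimension. In these three cases the
answer is $\min\{s,2t\}$. For the fourth problem they proved
\cite[Theorem B]{FY} that $\Delta_{2,1}(s,t)=0$ when $t\le1$, and that
\begin{equation}\label{FY-bounds}
\min\{s,2(t-1)\}\le\Delta_{2,1}(s,t)\le s\qquad\text{when }1<t\le2.
\end{equation}
They asked for the exact value and made no conjecture. The bounds differ
whenever $1<t<1+s/2$, and they do not decide whether $\Delta_{2,1}(s,t)$ jumps
at $t=1$. The example in \cite{FY} that gives the value $2t$ in the Kakeya
problem consists of segments through one point. Its family of lines has
dimension at most $1$, so it gives no information when $t>1$.

In higher dimensions, Fraser, Harris and Kroon \cite{FHK} proved lower bounds
for the Fourier dimension of sets containing $k$-dimensional cubes in a
prescribed set of directions. Oberlin \cite{Oberlin14} showed that the union of
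a compact family of $k$-planes of dimension greater than $D-k$ has positive
Lebesgue measure. The same threshold $D-k$ appears in our theorem.

\subsection{Main Theorem}

We determine $\Delta_{d,k}(s,t)$ for all values of the four parameters.

\begin{theorem}\label{main}
Let $1\le k<d$, $0<s\le k$ and $0<t\le(k+1)(d-k)$. Then
$$
\Delta_{d,k}(s,t)=\min\big\{s,\;2\big(t-(k+1)(d-k)+k\big)_+\big\}.
$$
The infimum is attained by a compact set of Lebesgue measure zero.
\end{theorem}

The case $d=2$ answers the question of Fraser and Yang.

\begin{corollary}
If $0<s\le1$ and $1<t\le2$, then $\Delta_{2,1}(s,t)=\min\{s,2(t-1)\}$.
\end{corollary}

\begin{remark}
The term $2(t-1)$ cannot be improved even if $E$ contains a whole segment of
each line. Section \ref{sec-variants} gives the sharp result in that setting,
for the entire Fourier spectrum.
\end{remark}

Theorem \ref{main} splits into an upper bound and a lower bound.

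\begin{prop}\label{upper}
Let $0<s\le k$ and $0\le u\le k$. There is an FH-$(s,D-k+u)$-Furstenberg set
$E\subseteq\RR^d$ of Lebesgue measure zero with $\dim_FE\le\min\{s,2u\}$.
\end{prop}

\begin{prop}\label{lower}
Let $0<s\le k$ and $0<u\le k$. Let $E\subseteq\RR^d$ and
$\Gamma\subseteq G(d,k)$ be compact, with $\dim_H\Gamma\ge kn-k+u$. If every
member of $\Gamma$ has a translate $V$ with $\dim_F(E\cap V)\ge s$, then
$\dim_FE\ge\min\{s,2u\}$.
\end{prop}

To deduce the theorem, take $u=(t-D+k)_+$. Proposition \ref{upper} supplies the
example. If $u=0$, nothing more is needed. Suppose $u>0$. The map sending a
plane to its direction is a smooth bundle $A(d,k)\to G(d,k)$ with
$n$-dimensional fibres. Hence the direction set $\Gamma$ of a compact family
$\Lambda$ is compact and satisfies
\begin{equation}\label{directions}
\dim_H\Gamma\ge\dim_H\Lambda-n.
\end{equation}
Since $t-n=kn-k+u$, Proposition \ref{lower} applies to every
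FH-$(s,t)$-Furstenberg set.

The main new point is Proposition \ref{upper}. In the plane, we remove from a
rectangle a periodic array of holes of diameter about $1/R$ and total area about
$R^{-u}$, and we repeat this along a sparse sequence of scales $R$. The holes
force every measure on the remaining set to have a large Fourier coefficient.
They are placed so that, for each slope in a set of dimension $u$, most of the
lines with that slope miss all of them.

The sets of slopes are of a type studied by Eggleston \cite{Eggleston}.
Alignment of lattice points along rational directions also underlies the
examples of exceptional projections of Kaufman and Mattila \cite{KM}. To pass
from holes to Fourier coefficients, we integrate a periodic bump function
against the measure and expand it on the dual lattice. This is the technique of
the lattice lemmas of Hambrook and Yu \cite{HY} and Cai and Hambrook \cite{CH}.
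That a set of positive measure can have small Fourier dimension is known; see
Ekstr\"om, Persson and Schmeling \cite{EPS}.

For $d=2$, Proposition \ref{lower} is due to Fraser and Yang. Our proof extends
the averaging argument of \cite{Oberlin06,FHK,FY} to the general case.

\section{Kakeya Sets and Unions of Discs}\label{sec-variants}

\subsection{Kakeya Sets}

The two propositions also settle the problem in which only the directions of the
planes are counted. The case $d=2$ is \cite[Theorem A]{FY}.

\begin{corollary}
Let $0<s\le k$ and $0<t\le kn$. Consider the compact sets $E\subseteq\RR^d$ for
which there is a compact $\Gamma\subseteq G(d,k)$ with $\dim_H\Gamma\ge t$, each
member of which has a translate $V$ with $\dim_F(E\cap V)\ge s$. The least
Fourier dimension of such a set is $\min\{s,2(t-kn+k)_+\}$.
\end{corollary}

\begin{proof}
Take $u=(t-kn+k)_+$. The lower bound is trivial if $u=0$ and is Proposition
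\ref{lower} otherwise. By \eqref{directions}, the set in Proposition
\ref{upper} belongs to the class considered.
\end{proof}

\subsection{Unions of Discs}

Say that a compact set $E$ \emph{contains a $t$-dimensional family of
$k$-discs} if there is a compact $\Lambda\subseteq A(d,k)$ with
$\dim_H\Lambda\ge t$ such that $E\cap V$ has non-empty interior in $V$ for every
$V\in\Lambda$.

\begin{theorem}\label{discs}
Let $0<u\le k$. If a compact set $E\subseteq\RR^d$ contains a
$(D-k+u)$-dimensional family of $k$-discs, then
$$
\dim_F^\theta E\ge\min\{d,\;2u+\theta(d-u)\}\qquad\text{for all }\theta\in[0,1].
$$
There is one such set for which equality holds for every $\theta\in[0,1]$.
\end{theorem}

The proof is in Section \ref{sec-discs}. For example, a compact planar set
containing a $(1+u)$-dimensional family of segments can have Fourier dimension
exactly $2u$, although its Hausdorff dimension is $2$.

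For fractal sections, we have treated only the endpoint $\theta=0$.

\begin{problem}
For $0<\theta<1$, find the infimum of $\dim_F^\theta E$ over all planar
FH-$(s,t)$-Furstenberg sets $E$.
\end{problem}

\section{Proof of Proposition \ref{upper}}\label{sec-upper}

\subsection{Preliminaries}

Fix $0\le u\le k$ and put $\alpha=u/k$. For $j\in\NN$, define
$$
\epsilon_j=2^{-j},\qquad
Q_j=2^{\lceil\alpha\, j!\rceil},\qquad
N_j=2^{\lceil(1-\alpha)\,j!\rceil+j},\qquad
R_j=N_jQ_j,\qquad
\ell_j=\frac{\epsilon_j}{R_j}.
$$
Since $\log_2R_j=j!+O(j)$, as $j\to\infty$ we have
\begin{equation}\label{sizes}
Q_j=R_j^{\alpha+o(1)},\qquad \epsilon_j=R_j^{o(1)},\qquad
\ell_{j-1}=R_j^{o(1)},\qquad N_j\to\infty.
\end{equation}
Fix $j_0$ so large that
\begin{equation}\label{j0}
2(2k+1)\sum_{j\ge j_0}\epsilon_j\le\frac12.
\end{equation}
If $\alpha>0$, we also require that $Q_j\ell_{j-1}\ge1$ for all $j>j_0$. This is
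possible by \eqref{sizes}.

The holes at stage $j$ form the open set
$$
H_j=\Big\{(x,y)\in\RR^k\times\RR^n : \|R_jy_1\|<\epsilon_j\text{ and }
\|N_jx_i\|<\frac{\epsilon_j}{Q_j}\text{ for all }1\le i\le k\Big\}.
$$
Define the compact set
$$
E_u=\big([0,1]^k\times[0,k+1]^n\big)\setminus\bigcup_{j\ge j_0}H_j.
$$
The slopes and intercepts of our planes will be taken from the compact sets
$$
A=\bigcap_{j\ge j_0}A_j,\qquad\text{where }
A_j=\bigcup_{p=0}^{Q_j-1}\Big[\frac p{Q_j},\frac p{Q_j}+\ell_j\Big],
$$
and
$$
B=\{b\in[0,1] : \|R_jb\|\ge(2k+1)\epsilon_j\text{ for all }j\ge j_0\}.
$$
Let $\Lambda_u$ be the compact set of all $(M,b)\in[0,1]^D$ such that the first
row of $M$ lies in $A^k$ and $b_1\in B$.

\subsection{Avoidance Lemma}

\begin{lemma}\label{avoid}
If $(M,b)\in\Lambda_u$ and $x\in[0,1]^k$, then $(x,Mx+b)\in E_u$.
\end{lemma}

\begin{proof}
Put $y=Mx+b$. Clearly $y\in[0,k+1]^n$. Suppose $(x,y)\in H_j$ for some
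$j\ge j_0$, and drop the subscript $j$. Let $(a_1,\dots,a_k)$ be the first row
of $M$. For each $i$ there are integers $p_i$ and $m_i$, with $0\le p_i<Q$, such
that
$$
Qa_i=p_i+e_i,\quad |e_i|\le\frac\epsilon N,\qquad\qquad
Nx_i=m_i+f_i,\quad |f_i|<\frac\epsilon Q.
$$
Therefore
$$
Ra_ix_i=(Qa_i)(Nx_i)=p_im_i+p_if_i+e_iNx_i,
$$
and so $\|Ra_ix_i\|\le2\epsilon$. Since $b_1=y_1-\sum_ia_ix_i$ and
$\|Ry_1\|<\epsilon$, it follows that $\|Rb_1\|<(2k+1)\epsilon$. This
contradicts $b_1\in B$.
\end{proof}

\subsection{Dimension of the Family}

\begin{lemma}\label{dimension}
$\dim_H\Lambda_u\ge D-k+u$.
\end{lemma}

\begin{proof}
Each $R_j$ is an integer, so \eqref{j0} shows that $B$ has Lebesgue measure at
least $1/2$. After reordering the coordinates,
$$
\Lambda_u=A^k\times B\times[0,1]^{D-k-1}.
$$
If $u=0$, the lemma follows because $0\in A$.

Let $u>0$ and $0<\alpha'<\alpha$. It is enough to find $\lambda\in\PP(A)$ such
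that $\lambda(I)\ll r^{\alpha'}$ for every interval $I$ of length $r$. Indeed,
the mass distribution principle, applied to the product of $\lambda^k$ with
Lebesgue measure on $B\times[0,1]^{D-k-1}$, then gives
$\dim_H\Lambda_u\ge k\alpha'+D-k$.

For $j>j_0$, the number $Q_j\ell_{j-1}$ is a power of $2$ and is at least $1$,
so it is an integer. Also $Q_{j-1}$ divides $Q_j$. Hence each interval of
$A_{j-1}$ contains exactly $Q_j\ell_{j-1}$ intervals of $A_j$. Give the
intervals of $A_{j_0}$ equal mass, and at each later stage divide the mass of an
interval equally among the intervals it contains. This defines
$\lambda\in\PP(A)$. The intervals of $A_j$ that receive mass all receive the
same mass $w_j$. By \eqref{sizes}, for all large $j$,
$$
w_j=\frac{w_{j-1}}{Q_j\ell_{j-1}}\le\frac1{Q_j\ell_{j-1}}\le\ell_j^{\alpha'}.
$$
Let $I$ have length $r$, where $\ell_j\le r<\ell_{j-1}$ and $j$ is large. Then
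$I$ meets at most $Q_jr+2$ intervals of $A_j$. Since $\alpha'<1$,
$$
\lambda(I)\le(Q_jr+2)w_j=r\frac{w_{j-1}}{\ell_{j-1}}+2w_j
\le r\ell_{j-1}^{\alpha'-1}+2\ell_j^{\alpha'}\le3r^{\alpha'}.
$$
For $r$ bounded away from $0$, the required estimate is trivial.
\end{proof}

\subsection{Lattice Lemma}

Fix a smooth function $\phi\ge0$ on $\RR$ with support in $(-1,1)$ and integral
$1$. For $0<\delta\le1$, Poisson summation gives
$$
\Phi_\delta(z):=\sum_{r\in\ZZ}\delta^{-1}\phi\big(\delta^{-1}(z-r)\big)
=\sum_{h\in\ZZ}\widehat\phi(\delta h)e^{2\pi ihz}.
$$
We have $\Phi_\delta(z)=0$ unless $\|z\|<\delta$. Also
$|\widehat\phi|\le\widehat\phi(0)=1$ and
$\sum_h|\widehat\phi(\delta h)|\ll\delta^{-1}$. Define
$$
g_j(x,y)=\Phi_{\epsilon_j}(R_jy_1)\prod_{i=1}^k\Phi_{\epsilon_j/Q_j}(N_jx_i).
$$
This function is smooth and $\ZZ^d$-periodic, and it vanishes outside $H_j$. Let
$c_j(\xi)$, $\xi\in\ZZ^d$, be its Fourier coefficients. They are given by
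\begin{equation}\label{coefficients}
c_j(N_jl,R_jh,0,\dots,0)
=\widehat\phi(\epsilon_jh)\prod_{i=1}^k\widehat\phi(\epsilon_jl_i/Q_j)
\qquad(l\in\ZZ^k,\ h\in\ZZ),
\end{equation}
and they vanish at all other frequencies. In particular $|c_j(\xi)|\le c_j(0)=1$.

\begin{lemma}\label{lattice}
For every $\mu\in\PP(E_u)$ and every $j\ge j_0$,
$$
\sum_{\xi\in\ZZ^d\setminus\{0\}}|c_j(\xi)|\,|\widehat\mu(\xi)|\ge1.
$$
\end{lemma}

\begin{proof}
The function $g_j$ vanishes on $E_u$, and its Fourier series converges
absolutely. Hence
$0=\int g_j\,d\mu=1+\sum_{\xi\ne0}c_j(\xi)\overline{\widehat\mu(\xi)}$.
\end{proof}

\begin{lemma}\label{weighted}
For every $a>u$,
$$
\lim_{j\to\infty}\sum_{\xi\in\ZZ^d\setminus\{0\}}|c_j(\xi)|\,|\xi|^{-a}=0.
$$
\end{lemma}

\begin{proof}
Decreasing $a$ can only increase the sum, so we may assume $a\ne k$. Put
$T_j=Q_j/\epsilon_j$. By \eqref{sizes}, $T_j^k=R_j^{u+o(1)}$. By
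\eqref{coefficients},
$$
\sum_{\xi}|c_j(\xi)|\ll\epsilon_j^{-1}T_j^k=R_j^{u+o(1)}.
$$
So the frequencies with $|\xi|\ge R_j$ contribute at most $R_j^{u-a+o(1)}$,
which tends to $0$.

The remaining frequencies in \eqref{coefficients} have $h=0$ and $0<|l|<Q_j$.
They contribute at most
$$
N_j^{-a}\sum_{\substack{l\in\ZZ^k\\ 0<|l|<Q_j}}|l|^{-a}\ll
\begin{cases}
N_j^{-a}Q_j^{k-a}=R_j^{u-a+o(1)} & \text{if }a<k,\\
N_j^{-a} & \text{if }a>k.
\end{cases}
$$
Both expressions tend to $0$.
\end{proof}

\begin{corollary}\label{Eu}
$\dim_FE_u\le2u$.
\end{corollary}

\begin{proof}
Otherwise some $\mu\in\PP(E_u)$ satisfies $|\widehat\mu(\xi)|\ll|\xi|^{-a}$ with
$a>u$. By Lemma \ref{weighted}, the sum in Lemma \ref{lattice} then tends to
$0$, which is impossible.
\end{proof}

\subsection{The Set $E$}

Choose a compact set $S\subseteq[0,1]^k$ of Lebesgue measure zero with
$\dim_FS=s$. If $s<k$, any Salem set of dimension $s$ will do. If $s=k$, take
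$S=\{0\}\cup\bigcup_{i\ge1}2^{-i}S_i$, where $S_i\subseteq[0,1]^k$ is a compact
Salem set of dimension $k-2^{-i}$. Define
$$
E=E_u\cap(S\times\RR^n).
$$
This set is compact and has Lebesgue measure zero. By Lemma \ref{avoid},
$$
E\cap V_{M,b}=\{(x,Mx+b) : x\in S\}\qquad\text{for all }(M,b)\in\Lambda_u.
$$
Each of these sections is an affine copy of $S$. By Lemma \ref{dimension}, $E$
is an FH-$(s,D-k+u)$-Furstenberg set. Since $E\subseteq E_u$, Corollary
\ref{Eu} gives $\dim_FE\le2u$.

The bound $\dim_FE\le s$ holds for the same reason as in the product example of
\cite{FY}. Suppose $\mu\in\PP(E)$ satisfies
$|\widehat\mu(\xi)|\ll|\xi|^{-\beta/2}$ with $\beta>s$. Its projection
$\lambda\in\PP(S)$ satisfies
$|\widehat\lambda(\zeta)|=|\widehat\mu(\zeta,0)|\ll|\zeta|^{-\beta/2}$. If
$s<k$, this contradicts $\dim_FS=s$. If $s=k$, it gives
$\widehat\lambda\in L^2(\RR^k)$, so $\lambda$ is absolutely continuous, whereas
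$S$ is null. This proves Proposition \ref{upper}. \qed

\section{Proof of Proposition \ref{lower}}

\subsection{Preliminaries}\label{charts}

Every $k$-dimensional subspace is the graph, over some coordinate $k$-plane, of
a matrix $M$ with $|M|\le1$. To see this, choose a $k\times k$ minor of largest
absolute value in a basis matrix and apply Cramer's rule. A compact subset of
$G(d,k)$ or $A(d,k)$ is therefore a finite union of compact pieces, each
consisting of such graphs, or their translates, over one coordinate plane. One
of the pieces has the same Hausdorff dimension as the whole set.

After passing to that piece and permuting the coordinates of $\RR^d$, we may
regard $\Gamma$ as a compact set of matrices in $[-1,1]^{kn}$. In the same way,
a compact family of affine planes may be regarded as a compact subset of
$[-1,1]^{kn}\times\RR^n$.

\subsection{Slab Lemma}

The next lemma is used here with $m=0$ and in Section \ref{sec-discs} with
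$m=n$.

\begin{lemma}\label{slab}
Let $m\ge0$ be an integer and let $v>0$. Let $\nu$ be a compactly supported
probability measure on $[-1,1]^{kn}\times\RR^m$ that gives mass
$O(r^{kn+m-k+v})$ to every cube of side $r$. Write $M$ for the component in
$[-1,1]^{kn}$. If $\sigma>0$ and $\sigma\ne v$, then
$$
\int(1+|\zeta+M^T\eta|)^{-\sigma}\,d\nu\ll|\xi|^{-\min\{\sigma,v\}}
\qquad\text{for all }\xi=(\zeta,\eta)\text{ with }|\xi|\ge1.
$$
\end{lemma}

\begin{proof}
Put $R=|\xi|$. Since $|M^T\eta|\le n|\eta|$,
\begin{equation}\label{small-eta}
|\eta|<\frac{|\xi|}{2n}\quad\Longrightarrow\quad
|\zeta+M^T\eta|\ge\frac{|\xi|}2.
\end{equation}
In that case the integral is $O(R^{-\sigma})$. So assume that
$|\eta_i|\ge R/(2n)$ for some $i$.

Let $1\le L\le R$. There are $kn+m-k$ coordinates outside the $i$-th row of $M$.
Cover their range by $O((R/L)^{kn+m-k})$ cubes of side $L/R$. On one such cube,
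the contribution of the other rows to $M^T\eta$ varies by at most $nL$. Hence
the condition $|\zeta+M^T\eta|\le L$ confines the $i$-th row to a cube of side
$O(L/R)$. It follows that
$$
\nu\{|\zeta+M^T\eta|\le L\}\ll(R/L)^{kn+m-k}(L/R)^{kn+m-k+v}=(L/R)^v.
$$
Splitting the integral according to the dyadic size of $|\zeta+M^T\eta|$, we
find that it is
$$
\ll R^{-\sigma}+\sum_{1\le2^h\le R}2^{-h\sigma}(2^h/R)^v
\ll R^{-\min\{\sigma,v\}}.
$$
\end{proof}

\subsection{The Measure $\mu$}

Fix $0<\sigma<s/2$ and $0<v<u$ with $\sigma\ne v$. Choose $T$ such that
$E\subseteq[-T,T]^d$. If $M\in\Gamma$ and $V_{M,b}$ meets $E$, then
$|b|\le(k+1)T$. With the weak topology on measures, the space
$$
\Gamma\times[-(k+1)T,(k+1)T]^n\times\PP([-T,T]^k)
$$
is compact and metrizable. For $C\in\NN$, let $K_C$ be the set of triples
$(M,b,\lambda)$ in this space such that
$$
\int\dist\big((x,Mx+b),E\big)\,d\lambda(x)=0
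\qquad\text{and}\qquad
|\widehat\lambda(\zeta)|\le C(1+|\zeta|)^{-\sigma}\text{ for all }\zeta\in\RR^k.
$$
Both conditions are closed. So $K_C$ is compact, and so is its projection
$\Gamma_C\subseteq\Gamma$. The hypothesis on $E$ gives
$\Gamma=\bigcup_C\Gamma_C$. Hence we can fix $C$ with
$\dim_H\Gamma_C>kn-k+v$. By Frostman's lemma, there is $\nu\in\PP(\Gamma_C)$
that gives mass $O(r^{kn-k+v})$ to every cube of side $r$.

There is a measure $\widetilde\nu\in\PP(K_C)$ whose projection is $\nu$. To
obtain one, approximate $\nu$ weakly by finitely supported measures on
$\Gamma_C$, lift each atom to $K_C$, and take a weak limit along a subsequence.
Define $\mu$ by
$$
\int f\,d\mu=\int_{K_C}\int f(x,Mx+b)\,d\lambda(x)\,d\widetilde\nu(M,b,\lambda)
$$
for continuous $f$. The inner integral is continuous on $K_C$, so $\mu$ is a
well-defined probability measure. Taking $f=\dist(\cdot,E)$ shows that
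$\mu\in\PP(E)$. For $|\xi|\ge1$, Lemma \ref{slab} gives
\begin{align*}
|\widehat\mu(\zeta,\eta)|
&=\Big|\int_{K_C}e^{-2\pi i\eta\cdot b}\,\widehat\lambda(\zeta+M^T\eta)\,
d\widetilde\nu\Big|\\
&\le C\int(1+|\zeta+M^T\eta|)^{-\sigma}\,d\nu(M)
\ll|\xi|^{-\min\{\sigma,v\}}.
\end{align*}
Thus $\dim_FE\ge\min\{2\sigma,2v\}$. Letting $\sigma\to s/2$ and $v\to u$ proves
Proposition \ref{lower}, and with it Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{discs}}\label{sec-discs}

\subsection{Preliminaries}

We use two standard facts. Let $\nu$ be a compactly supported probability
measure on a Euclidean space $\RR^N$. First, if $\chi$ is a smooth compactly
supported function equal to $1$ on the support of $\nu$, then
$\widehat\nu=\widehat\nu*\widehat\chi$. By H\"older's inequality,
\begin{equation}\label{local}
|\widehat\nu|^p\ll|\widehat\nu|^p*|\widehat\chi|\qquad\text{for each }p\ge1.
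\end{equation}
Second, if $\nu$ gives mass $O(r^a)$ to every cube of side $r$, then
\begin{equation}\label{ball}
\int_{|\omega|\le T}|\widehat\nu(\omega)|^2\,d\omega\ll T^{N-a}
\qquad\text{for }T\ge1
\end{equation}
(see \cite[Section 3.8]{Mattila}).

\subsection{The Extremal Set}

By Lemmas \ref{avoid} and \ref{dimension}, the set $E_u$ contains a
$(D-k+u)$-dimensional family of $k$-discs. Fourier spectra of sets are at most
$d$ by definition. So the next lemma, together with the lower bound proved
afterwards, shows that $E_u$ gives equality in Theorem \ref{discs}.

\begin{lemma}
$\dim_F^\theta E_u\le2u+\theta(d-u)$ for every $\theta\in[0,1]$.
\end{lemma}

\begin{proof}
The case $\theta=0$ is Corollary \ref{Eu}. Let $\theta>0$, and suppose the
inequality fails. Then there are $\beta>2u+\theta(d-u)$ and $\mu\in\PP(E_u)$
such that
$$
\int|\widehat\mu(\xi)|^p|\xi|^{\gamma p}\,d\xi<\infty,
\qquad\text{where }p=\frac2\theta\text{ and }\gamma=\frac{\beta-\theta d}2.
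$$
The exponent conjugate to $p$ is $p'=2/(2-\theta)$, and
$$
\gamma p'=\frac{\beta-\theta d}{2-\theta}>u.
$$
In particular $\gamma>0$. Apply \eqref{local} to $\mu$. The rapid decay of
$\widehat\chi$ gives
$\sum_{\xi\in\ZZ^d}|\xi|^{\gamma p}|\widehat\chi(\xi-\omega)|
\ll(1+|\omega|)^{\gamma p}$. Therefore
$$
\sum_{\xi\in\ZZ^d}|\widehat\mu(\xi)|^p|\xi|^{\gamma p}
\ll\int|\widehat\mu(\omega)|^p(1+|\omega|)^{\gamma p}\,d\omega<\infty.
$$
Now use Lemma \ref{lattice}, H\"older's inequality and $|c_j|^{p'}\le|c_j|$ to
get
$$
1\le\Big(\sum_{\xi\ne0}|\widehat\mu(\xi)|^p|\xi|^{\gamma p}\Big)^{1/p}
\Big(\sum_{\xi\ne0}|c_j(\xi)|\,|\xi|^{-\gamma p'}\Big)^{1/p'}.
$$
By Lemma \ref{weighted}, the right side tends to $0$ as $j\to\infty$. This is a
contradiction.
\end{proof}

\subsection{Pointwise and Mean Square Decay}

Let $E$ contain a $(D-k+u)$-dimensional family $\Lambda$ of $k$-discs, and fix
$0<v<u$. As in Subsection \ref{charts}, we may assume that
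$\Lambda\subseteq[-1,1]^{kn}\times\RR^n$. For each non-degenerate closed cube
$U\subseteq\RR^k$ with rational vertices, the set
$$
\Lambda(U)=\{(M,b)\in\Lambda : (x,Mx+b)\in E\text{ for all }x\in U\}
$$
is compact. These countably many sets cover $\Lambda$, so we can fix $U$ with
$\dim_H\Lambda(U)>D-k+v$. By Frostman's lemma, there is $\nu\in\PP(\Lambda(U))$
that gives mass $O(r^{D-k+v})$ to every cube of side $r$. Let $\psi\ge0$ be a
smooth function with support in $U$ and integral $1$. Define $\mu\in\PP(E)$ by
$$
\int f\,d\mu=\iint f(x,Mx+b)\,\psi(x)\,dx\,d\nu(M,b).
$$
Integrating in the two possible orders gives
\begin{equation}\label{two-forms}
\widehat\mu(\zeta,\eta)
=\int e^{-2\pi i\eta\cdot b}\,\widehat\psi(\zeta+M^T\eta)\,d\nu(M,b)
=\int e^{-2\pi i\zeta\cdot x}\psi(x)\,\widehat\nu(\eta x^T,\eta)\,dx.
\end{equation}
The first formula and Lemma \ref{slab}, with any $\sigma>v$, give
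\begin{equation}\label{pointwise}
|\widehat\mu(\xi)|\ll|\xi|^{-v}.
\end{equation}
The second formula gives a mean square estimate. The argument is the Fourier
analytic proof of Falconer's bound for exceptional projections
\cite{Falconer}. Bounds of that type were applied to unions of planes in
\cite{Oberlin14}.

\begin{lemma}\label{mean-square}
For $R\ge1$,
$$
\int_{R\le|\xi|\le2R}|\widehat\mu(\xi)|^2\,d\xi\ll R^{-v}.
$$
\end{lemma}

\begin{proof}
Where $|\eta|<R/(2n)$, the implication \eqref{small-eta} and the first formula
in \eqref{two-forms} show that $\widehat\mu(\xi)$ decays faster than any power
of $R$. So it suffices to integrate over $\RR^k\times Y$, where
$Y=\{\eta : R/(2n)\le|\eta|\le2R\}$. By the second formula in
\eqref{two-forms} and Plancherel's theorem in $\zeta$,
$$
\int_Y\int_{\RR^k}|\widehat\mu(\zeta,\eta)|^2\,d\zeta\,d\eta
\ll\int_Y\int_U|\widehat\nu(\eta x^T,\eta)|^2\,dx\,d\eta
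=\int_{\RR^D}|\widehat\nu|^2\,d\rho.
$$
Here $\rho$ is the image of Lebesgue measure on $U\times Y$ under
$(x,\eta)\mapsto(\eta x^T,\eta)$.

The measure $\rho$ is supported in a ball of radius $O(R)$ about the origin, and
it gives mass $O(R^{-k})$ to every unit cube. Indeed, if $(\eta x^T,\eta)$ lies
in a given unit cube, then $\eta$ lies in a unit cube of $\RR^n$. For each such
$\eta\in Y$, some coordinate satisfies $|\eta_i|\ge R/(2n)$, and this confines
$x$ to a cube of side $2n/R$. Consequently, with $\chi$ as in \eqref{local},
$$
\int|\widehat\chi(\omega'-\omega)|\,d\rho(\omega')
\ll R^{-k}(1+|\omega|/R)^{-D}\qquad\text{for all }\omega\in\RR^D.
$$
We now apply \eqref{local} with $p=2$, and then \eqref{ball} with $N=D$ and
$a=D-k+v$. Since $D>k$, we obtain
\begin{align*}
\int|\widehat\nu|^2\,d\rho
&\ll R^{-k}\int|\widehat\nu(\omega)|^2(1+|\omega|/R)^{-D}\,d\omega\\
&\ll R^{-k}\sum_{h\ge0}2^{-hD}(2^hR)^{k-v}\ll R^{-v}.\qedhere
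\end{align*}
\end{proof}

\subsection{Interpolation}

By \eqref{pointwise}, $\dim_FE\ge\min\{d,2v\}$. Let $0<\theta\le1$ and
$0<\beta<2v+\theta(d-v)$. For $R\ge1$, \eqref{pointwise} and Lemma
\ref{mean-square} give
$$
\int_{R\le|\xi|\le2R}|\widehat\mu(\xi)|^{2/\theta}|\xi|^{\beta/\theta-d}\,d\xi
\ll R^{\beta/\theta-d}\,R^{-v(2/\theta-2)}\,R^{-v}
=R^{(\beta-2v-\theta(d-v))/\theta}.
$$
The exponent is negative, so the sum over dyadic $R\ge1$ converges. The integral
over $|\xi|\le1$ is finite because $\beta>0$. Hence
$\dim_F^\theta E\ge\min\{d,2v+\theta(d-v)\}$ for all $\theta\in[0,1]$. Letting
$v\to u$ completes the proof of Theorem \ref{discs}. \qed

\end{document}
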